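\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cR}{\textup{(R$_\alpha$)}}
\newcommand{\cBa}{\textup{(B$_\beta$)}}
\newcommand{\cM}{\textup{(M$_\alpha$)}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Asmp}[Thm]{Assumption}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of tied-down limit laws]{Classification of tied-down limit laws for infinite ergodic transformations}
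\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 37A40; Secondary 37A50, 60F05, 60K05}
\keywords{infinite ergodic theory, tied-down occupation times, converse limit theorems, operator renewal theory, intermittent maps}

\begin{abstract}
We determine all limit laws for the occupation ratios of dynamically separated sets, given that the orbit ends in a reference set of finite measure. Nothing is assumed about the tail of the return time. The only possible limits are the Barlow--Pitman--Yor generalized uniform distributions of index $\alpha\in(0,1)$ and their degenerations at $\alpha=0$ and $\alpha=1$. For $\alpha>0$ we give necessary and sufficient conditions for convergence. Convergence of the mean and the variance already forces regular variation, mixing at an exact rate, and the full limit law. We prove corresponding converse theorems for the number of returns and for the excursion lengths. The results apply to Markov chains and to intermittent maps with an arbitrary order of tangency.
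\end{abstract}

\maketitle

\section{Introduction}

The arcsine law and the uniform law of L\'evy \cite{Lev} describe the time which a Brownian motion and a Brownian bridge spend on the positive side. The arcsine law belongs to a family of limit theorems for null recurrent processes. Darling and Kac \cite{DK} treated the number of returns to a reference set, Lamperti \cite{Lam} the time spent on one side of it, and Dynkin \cite{Dyn} the length of the current excursion. Each of these theorems has two halves. The direct half derives a limit law from regular variation of the return time. The converse half says that regular variation is necessary, so that no other limit law exists. See \cite{Wat} for diffusions and \cite{Aa81,Tha02,TZ,SY} for infinite ergodic transformations, where a converse to the arcsine law is due to Sera and Yano \cite{SY}.

A process is called tied down if it is conditioned to be in the reference set at the final time. The limit laws in this case were found by Wendel \cite{Wen} and by Barlow, Pitman and Yor \cite{BPY}. Limit theorems were proved by Y.~Yano \cite{Yan} for pinned diffusions, and by Aaronson and Sera \cite{AS1,AS} for infinite ergodic transformations. The generalized uniform law of \cite{AS} assumes regular variation together with a local bound on the distribution of the return time. It is observed in \cite{AS1} that, once regular variation is assumed, the limit law for the number of returns is equivalent to the strong renewal theorem.

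The purpose of this paper is to prove the converse half for all three tied-down quantities, with no assumption on the tail of the return time. To our knowledge this is new even for Markov chains. The conclusion is stronger than in the unconditioned theory, because it contains a local statement: a tied-down limit law of positive index implies mixing. Two examples show what is obtained.

\begin{Ex}[intermittent maps]\label{Ex:map}
Let $f:[0,1]\to[0,1]$ have two increasing full $C^2$ branches which meet at $c$, and indifferent fixed points at $0$ and $1$ (Assumption \ref{A:map}). The order of tangency at these points is arbitrary. Let $\gamma\in(0,c)$ have period two, choose $x$ uniformly from $Y=[\gamma,f(\gamma)]$, and condition on $f^n(x)\in Y$. Let $V$ be the proportion of the times $1\le k\le n$ with $f^k(x)<\gamma$. For Boole's transformation, Aaronson and Sera \cite{AS} proved that $V$ is asymptotically uniform on $[0,1]$. For a general $f$ we show that the following are equivalent.
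\begin{enumerate}
\item The mean of $V$ tends to $1/2$ and its variance tends to $1/12$.
\item $V$ is asymptotically uniform on $[0,1]$.
\item $f(x)-x$ is regularly varying at $0$ with index $3$, and
\[
\lim_{x\to0}\frac{1-x-f(1-x)}{f(x)-x}=\Big(\frac{f'(c+)}{f'(c-)}\Big)^2 .
\]
\end{enumerate}
\end{Ex}

\begin{Ex}[Markov chains]\label{Ex:chain}
Let $(X_n)$ be an irreducible, aperiodic, null recurrent Markov chain started at a state $o$, with return time $\varphi$. Suppose that the other states form two classes, and that the chain cannot pass between them without visiting $o$. This is the setting of \cite{Lam}. Given $X_n=o$, let $V$ be the proportion of time spent in the first class. If the mean and the variance of $V$ tend to $1/2$ and $1/12$, then $V$ is asymptotically uniform, $\bP[\varphi>n]$ is regularly varying with index $-1/2$, and
\[
\bP[X_n=o]\sim\frac{1}{\pi n\,\bP[\varphi>n]} .
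\]
The last relation does not follow from regular variation. There are chains which obey the arcsine law although $V$ has no limit law (Section \ref{sub:chain}).
\end{Ex}

Two difficulties arise which are absent without conditioning. First, a tied-down expectation is a quotient whose denominator, the return probability $u_n$, is unknown. We use two moments to derive an asymptotic differential equation for $\sum_n u_ne^{-sn}$, and recurrence selects its power solutions. Second, this controls $u_n$ only on average, whereas $u_n$ may have high spikes \cite{GL,CD}. A spike is produced by orbits with abnormally few returns. If the variance has the right limit, a fixed proportion of these orbits is not dominated by a single excursion. Cutting them after a long excursion then bounds each spike by a small multiple of the earlier ones, so there are none. The orbits with many returns are handled by Fourier analysis of renewal operators, in the manner of \cite{GL,AD,MT,Gou,AS}.

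Section \ref{sec:limit} describes the limit distributions, Section \ref{sec:setting} the assumptions and Section \ref{sec:main} the results. The estimates on renewal operators are collected in Section \ref{sec:asymp}. Sections \ref{sec:proof1} and \ref{sec:proof2} contain the proofs of the main theorems, and Section \ref{sec:appl} the applications.

\section{Generalized uniform distributions and their degenerations}\label{sec:limit}

Fix $d\ge1$ and put
\[
\bS=\Big\{\beta\in[0,1]^d:\sum_j\beta_j=1\Big\},\qquad
\nabla=\Big\{x_1\ge x_2\ge\dots\ge0:\sum_ix_i\le1\Big\}.
\]
The set $\nabla$ is compact in the product topology. The power sums $\sigma_q(x)=\sum_ix_i^q$, $q\ge2$, are continuous on $\nabla$ and separate its points. Let $\cE=[0,1]^d\times[0,\infty]\times\nabla$.

For $\alpha\in(0,1]$ and $\beta\in\bS$, let $\xi_1,\dots,\xi_d$ be independent subordinators with $\bE[e^{-\theta\xi_j(l)}]=\exp(-l\beta_j\theta^\alpha)$. Put $\xi=(\xi_j)_{j=1}^d$ and $\eta=\sum_j\xi_j$. Let $\Delta=(\Delta_1\ge\Delta_2\ge\cdots)$ be the jumps of $\eta$ on $[0,1]$. If $\alpha=1$, then $\xi(l)=l\beta$ and $\Delta=0$.

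\begin{Def}\label{D:limit}
For $\alpha\in(0,1]$, the $\cE$-valued random variable $(U,W,\Lambda)$ with parameter $(\alpha,\beta)$ is defined by
\[
\bE[g(U,W,\Lambda)]=\bE\bigg[g\Big(\frac{\xi(1)}{\eta(1)},\frac1{\eta(1)^\alpha},\frac{\Delta}{\eta(1)}\Big)\frac{\Gamma(1+\alpha)}{\eta(1)^\alpha}\bigg].
\]
For $\alpha=0$, we let $U$ be the $j$th vertex of $\bS$ with probability $\beta_j$, we let $W$ have density $le^{-l}$, and we put $\Lambda=(1,0,0,\dots)$.
\end{Def}

For $0<\alpha<1$ the law of $(U,W)$ is the generalized uniform distribution of \cite{BPY}, in the form of \cite[Definition 2.1]{AS}, and $\Lambda$ has the Poisson--Dirichlet distribution $\mathrm{PD}(\alpha,\alpha)$ of \cite{PY}. If $\alpha=\beta_1=1/2$, then $U_1$ is uniform on $[0,1]$. If $\alpha=1$, then $(U,W,\Lambda)=(\beta,1,0)$. The laws of $W$ and $\Lambda$ do not depend on $d$ and $\beta$.

The formula $\bE[\eta(1)^{-\alpha z}]=\Gamma(1+z)/\Gamma(1+\alpha z)$ gives
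\begin{equation}\label{eq:mellin}
\bE[W^z]=\frac{\Gamma(1+\alpha)\Gamma(2+z)}{\Gamma(1+\alpha+\alpha z)},\qquad z\in i\bR .
\end{equation}
It also gives $\bE[(\sum_j\theta_jU_j)^{-\alpha}]=(\sum_j\beta_j\theta_j^\alpha)^{-1}$ for $\theta_j>0$. Differentiating at $\theta=(1,\dots,1)$, we find
\begin{equation}\label{eq:moments}
\bE[U_j]=\beta_j,\qquad \Var[U_j]=\beta_j(1-\beta_j)\frac{1-\alpha}{1+\alpha}.
\end{equation}
Both \eqref{eq:mellin} and \eqref{eq:moments} remain true for $\alpha=0$.

\section{Setting}\label{sec:setting}

Throughout, $f$ is a conservative ergodic transformation of a space $X$ which preserves an infinite $\sigma$-finite measure $\mu$. We write $S_A(n)=\sum_{k=1}^n1_A\circ f^k$. The first assumption is the usual one for arcsine laws \cite{TZ,SY,AS}.

\begin{Asmp}[dynamical separation]\label{A:sep}
$X$ is the disjoint union of measurable sets $Y,A_1,\dots,A_d$ such that $\mu[Y]=1$ and $f^{-1}(A_j)\subset A_j\cup Y$ for each $j$.
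\end{Asmp}

Let $\varphi$ be the first return time to $Y$, let $F=f^\varphi:Y\to Y$, and let $\varphi_k=\sum_{i<k}\varphi\circ F^i$. By Kac's formula, $\int_Y\varphi\,\rd\mu=\infty$. Put
\[
Y_j=Y\cap f^{-1}(A_j),\qquad \varphi^{(j)}=(\varphi-1)1_{Y_j}.
\]
Thus $\varphi^{(j)}$ is the time which the first excursion spends in $A_j$. Let $\cP$ be the partition of $Y$ generated by $\varphi$ and the sets $Y_j$, and let $\cP_k=\bigvee_{i<k}F^{-i}\cP$. Denote by $R$ the transfer operator of $F$ with respect to $\mu|_Y$. We write $R_Dv=R^k(1_Dv)$ for $D\in\cP_k$, and $R_gv=R(gv)$ for a bounded $\cP$-measurable function $g$.

\begin{Asmp}[renewal operators]\label{A:op}
There are a constant $M$ and a Banach space $(\cB,\|\cdot\|)$ of functions on $Y$, containing the constants and satisfying $\|v\|_\infty\le\|v\|$, with the following properties.
\begin{enumerate}
\item The operators $R_D$ act on $\cB$. We have $\|R_D\|\le M\mu[D]$ for $D\in\cP$, and $\sum_{D\in\cP_k}\|R_D\|\le M$ for every $k$.
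\item The number $1$ is a simple isolated eigenvalue of $R$ on $\cB$.
\item $I-R_{z^\varphi}$ is invertible on $\cB$ whenever $|z|=1$ and $z\ne1$.
\end{enumerate}
\end{Asmp}

Compared with \cite[Assumption 3.3]{AS}, we have added the second bound in (1) and weakened (2) and (3). Assumption \ref{A:op} holds on the space of Lipschitz functions if $F$ is a mixing Gibbs--Markov map whose partition refines $\cP$, and $z^\varphi$ is a coboundary only for $z=1$; see \cite{AD} and \cite[Section 11]{MT}. In that case (1) follows by summing the standard estimate $\|R^k(1_av)\|\le M\mu[a]\|v\|$ over the $k$-cylinders $a$.

Both assumptions are in force from now on. They persist when some of the sets $A_j$ are replaced by their union.

Fix $v_0\in\cB$ with $\inf v_0>0$ and $\int_Yv_0\,\rd\mu=1$, for instance $v_0=1$. Put
\[
\nu=v_0\,\mu|_Y,\qquad u_n=\nu[f^{-n}(Y)],\qquad \nu_n=\nu[\,\cdot\,|\,f^{-n}(Y)].
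\]
We call $\nu_n$ the tied-down measure, and denote its mean and variance by $\bE_n$ and $\Var_n$. Limits involving $\nu_n$ are taken along the integers with $u_n>0$. Define
\[
\Phi(s)=\int_Y(1-e^{-s\varphi})\,\rd\mu,\qquad w(x)=\int_Y\min(\varphi,x)\,\rd\mu,\qquad b_n=\frac1{\Phi(1/n)},
\]
and define $\Phi_j$ and $w_j$ by the same integrals over $Y_j$. The function $\Phi$ is concave and increasing, and $\Phi'(0+)=\infty$. Hence $b_n$ increases to infinity and $b_n=o(n)$.

On $Y\cap f^{-n}(Y)$ we consider
\[
V_n=\Big(\frac{S_{A_j}(n)}n\Big)_{j=1}^d,\qquad K_n=S_Y(n),\qquad \Xi_n=\Big(V_n,\frac{K_n}{b_n},\Lambda_n\Big)\in\cE .
\]
Here $\Lambda_n$ is the decreasing rearrangement of the normalized excursion lengths $n^{-1}\varphi\circ F^k$, $0\le k<K_n$, followed by zeros. For a bounded function $h$ on $Y\cap f^{-n}(Y)$ put
\[
T_n[h]=\sum_{k\ge0}R^k(1_{\{\varphi_k=n\}}h),\quad\text{so that}\quad
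\int_AT_n[h]\,\rd\mu=\int_{Y\cap f^{-n}(A)}h\,\rd\mu\quad(A\subset Y).
\]

The following three conditions are \emph{not} assumed. They will appear as conclusions.
\begin{itemize}
\item[\cR] (regular variation) $w$ is regularly varying at $\infty$ with index $1-\alpha$.
\item[\cBa] (balance) $w_j(x)/w(x)\to\beta_j$ as $x\to\infty$, for each $j$.
\item[\cM] (mixing) $\rho_n:=\Gamma(\alpha)nu_n/b_n\to1$. Here $\alpha>0$.
\end{itemize}
We have $\Phi(s)/s=\int_0^\infty e^{-sx}\,\rd w(x)$. By Karamata's theorem \cite[Theorem 1.7.1]{BGT}, \cR{} holds if and only if $\Phi$ is regularly varying at $0$ with index $\alpha$. In that case $w(x)\sim x\Phi(1/x)/\Gamma(2-\alpha)$, and \cBa{} is equivalent to $\Phi_j(s)/\Phi(s)\to\beta_j$. If $\alpha<1$ and $\beta_j>0$, the monotone density theorem yields
\begin{equation}\label{eq:tail}
\mu[Y_j\cap\{\varphi>n\}]\sim\frac{\beta_j}{\Gamma(1-\alpha)b_n}.
\end{equation}
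In particular, $b_n$ then agrees asymptotically with the normalization of \cite{AS}.

\section{Main results}\label{sec:main}

\begin{Thm}[classification of limit laws]\label{T:class}
\mbox{}
\begin{enumerate}
\item Suppose that $V_n$ converges in law under $\nu_n$, and that the limit is not the point mass at a vertex of $\bS$. Then there are $\alpha\in[0,1]$ and $\beta\in\bS$ such that the limit is the law of $U$ with parameter $(\alpha,\beta)$, and \cR{} and \cBa{} hold.
\item Suppose that $\Lambda_n$ converges in law under $\nu_n$. Then there is $\alpha\in[0,1]$ such that the limit is the law of $\Lambda$ with parameter $\alpha$, and \cR{} holds.
\end{enumerate}
In both cases \cM{} holds if $\alpha>0$.
\end{Thm}

\begin{Thm}[necessary and sufficient conditions]\label{T:equiv}
Let $\alpha\in(0,1]$ and $\beta\in\bS$ with $0<\beta_1<1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\bE_n[V_n]\to\beta$ and $\Var_n[V_{n,1}]\to\beta_1(1-\beta_1)(1-\alpha)/(1+\alpha)$.
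\item[(b)] $V_n$ converges in law under $\nu_n$ to $U$.
\item[(c)] \cR, \cBa{} and \cM{} hold.
\item[(d)] For all $g\in C(\cE)$ and $v\in\cB$,
\[
\frac{\Gamma(\alpha)n}{b_n}\,T_n[g(\Xi_n)v]\to\bE[g(U,W,\Lambda)]\int_Yv\,\rd\mu\quad\text{in }L^1(Y).
\]
\end{enumerate}
If $\alpha>1/2$, then \cM{} can be omitted from \textup{(c)}.
\end{Thm}

With $g=1$, statement (d) is mixing in the sense of Krickeberg. In general it says that $\Xi_n$ converges in law given $f^{-n}(A)$, for each initial density in $\cB$ and each $A\subset Y$ of positive measure.

\begin{Thm}[tied-down Darling--Kac converse]\label{T:DK}
Let $(c_n)$ be a nondecreasing positive sequence. Suppose that $K_n/c_n$ converges in law under $\nu_n$ to a finite random variable which is not almost surely zero. Then \cR{} holds for some $\alpha\in[0,1]$, the ratio $c_n/b_n$ tends to a positive constant, and $K_n/b_n$ converges in law to $W$. If $\alpha>0$, then \cM{} holds.
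\end{Thm}

Conversely, \cR{} and \cM{} imply the convergence of $K_n/b_n$ and of $\Lambda_n$, by Corollary \ref{C:direct} with $d=1$. Thus the criteria for all three quantities are necessary and sufficient when $\alpha>0$. For $\alpha=0$ we obtain only necessary conditions. Every law in the three lists does occur (Section \ref{sub:chain}).

\section{Asymptotic behaviors of renewal operators}\label{sec:asymp}

The letter $C$ denotes constants which may change from line to line.

\subsection{Generating functions}

Let $Pv=\int_Yv\,\rd\mu$, which is the eigenprojection of $R$ at $1$. For a bounded $\cP$-measurable function $g$, Assumption \ref{A:op}\,(1) gives
\begin{equation}\label{eq:Rg}
\|R_g\|\le M\int_Y|g|\,\rd\mu,\qquad \|R_g^k\|\le M\sup|g|^k,\qquad PR_gP=\Big(\int_Yg\,\rd\mu\Big)P .
\end{equation}
Put $\varepsilon=\int_Y|1-g|\,\rd\mu$, so that $\|R_g-R\|\le M\varepsilon$. If $\varepsilon$ is small, perturbation theory \cite{Kat} provides a simple eigenvalue $\lambda_g$ of $R_g$, with eigenprojection $P_g$, such that
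\begin{equation}\label{eq:pert}
\lambda_g=\int_Yg\,\rd\mu+O(\varepsilon^2),\qquad P_g=P+O(\varepsilon),\qquad (I-R_g)^{-1}=\frac{P_g}{1-\lambda_g}+O(1).
\end{equation}
The last formula requires $\lambda_g\ne1$. In particular, for fixed $t\ge0$ and $g=e^{-s\varphi-t\Phi(s)}$,
\begin{equation}\label{eq:res}
\Phi(s)\sum_{k\ge0}R_g^k\to\frac{P}{1+t}\quad\text{as }s\to0+.
\end{equation}

Let $p$ and $q$ be $\cP$-measurable with $0\le p,q\le\varphi$. On $Y\cap f^{-n}(Y)$ define
\[
S_p=\sum_{k<K_n}p\circ F^k,\qquad Z_{p,q}=\sum_{\substack{k,k'<K_n\\ k\ne k'}}(p\circ F^k)(q\circ F^{k'}).
\]
Put $m_p(s)=\int_Ype^{-s\varphi}\,\rd\mu$ and $G(s)=\sum_{n\ge1}u_ne^{-sn}$.

\begin{Lem}\label{L:gf}
As $s\to0+$, we have $G\sim1/\Phi$, $-G'\sim\Phi'/\Phi^2$, and
\[
\sum_ne^{-sn}u_n\bE_n[S_p]=(1+o(1))\frac{m_p}{\Phi^2},\qquad
\sum_ne^{-sn}u_n\bE_n[Z_{p,q}]=(2+o(1))\frac{m_pm_q}{\Phi^3}.
\]
\end{Lem}

\begin{proof}
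Put $T=\sum_kR_{e^{-s\varphi}}^k$ and $B_p=R_{pe^{-s\varphi}}$. Then $1+G=PTv_0$. Cutting the orbit at the marked excursions shows that the two series equal
\[
PTB_pTv_0\quad\text{and}\quad P(TB_pTB_qT+TB_qTB_pT)v_0 .
\]
Now use $\Phi T\to P$, $\|B_p\|\le Mm_p$ and $PB_pP=m_pP$. The assertion on $G'$ is the case $p=\varphi$, for which $S_p=n$ and $m_p=\Phi'$.
\end{proof}

\subsection{Orbits with many returns}

By a \emph{cutoff} we mean a smooth real function on $[0,\infty)$ which vanishes near $0$ and is constant near $\infty$. For $\delta>0$, fix a cutoff $\chi_\delta$ with $1_{[\delta,\infty)}\le\chi_\delta\le1$.

The next proposition plays the role of the local limit theorem \cite[Proposition 5.1]{AS}. Smoothing in the number of returns allows us to use the weaker aperiodicity condition and to include $\alpha=1$.

\begin{Prop}[smoothed local limit theorem]\label{P:LLT}
Suppose that \cR{} and \cBa{} hold with $\alpha\in(0,1]$. For every cutoff $\chi$, every $g\in C(\cE)$ and every $v\in\cB$,
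\[
\frac{\Gamma(\alpha)n}{b_n}\,T_n\big[\chi(K_n/b_n)g(\Xi_n)v\big]\to\bE[\chi(W)g(U,W,\Lambda)]\,Pv\quad\text{in }L^\infty(Y).
\]
\end{Prop}

\begin{proof}
\emph{Step 1: a resolvent bound.} Let $h:[0,\infty)\to\bC$ be bounded and $C^1$, with $h(0)=0$. Put
\[
J(h)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{h(x)}{x^{1+\alpha}}\,\rd x\quad(\alpha<1),\qquad J(h)=h'(0)\quad(\alpha=1).
\]
We claim that
\begin{equation}\label{eq:J}
\frac1{\Phi(s)}\int_{Y_j}h(s\varphi)\,\rd\mu\to\beta_jJ(h)\quad\text{as }s\to0+.
\end{equation}
The measure $\Phi(s)^{-1}\mu[Y_j\cap\{s\varphi>x\}]\,\rd x$ has the distribution function $sw_j(x/s)/\Phi(s)$, which tends to $\beta_jx^{1-\alpha}/\Gamma(2-\alpha)$ for $x>0$. Integrating $h'$ over $[0,L]$ against this measure gives the left side of \eqref{eq:J}, with $s\varphi$ replaced by $\min(s\varphi,L)$. The truncation error is at most $2\sup|h|\,\mu[s\varphi>L]/\Phi(s)$, and its upper limit is $O(L^{-\alpha})$. This proves \eqref{eq:J}. The remaining set $\{\varphi=1\}$ contributes only $O(s)=o(\Phi(s))$.

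We have $|J(1-e^{\pm ix})|=1$ and $\int_Y|1-e^{is\varphi}|\,\rd\mu\le C\Phi(|s|)$. Hence \eqref{eq:pert} near $s=0$, and Assumption \ref{A:op}\,(3) elsewhere, give
\begin{equation}\label{eq:resbound}
\|(I-R_{e^{is\varphi}})^{-1}\|\le C/\Phi(|s|),\qquad 0<|s|\le\pi .
\end{equation}

\emph{Step 2: Fourier representation.} Consider first
\begin{equation}\label{eq:test}
g(y,l,x)=\exp\Big(-\sum_j\theta_jy_j-\sum_{q\ge2}\theta'_q\sigma_q(x)\Big),
\end{equation}
with finitely many coefficients $\theta_j,\theta'_q\ge0$. Write $b=b_n$, and put
\[
e_{n,t}=\exp\Big(-(1-it)\frac\varphi n-\sum_j\theta_j\frac{\varphi^{(j)}}n-\sum_q\theta'_q\Big(\frac\varphi n\Big)^q\Big),\qquad Q_{n,t}=R_{e_{n,t}} .
\]
By \eqref{eq:Rg}, $\|Q_{n,t}^k\|\le Me^{-k/n}$. So $H_n(t)=b^{-1}\sum_k\chi(k/b)Q_{n,t}^k$ converges, and
\begin{equation}\label{eq:fourier}
\frac nb\,T_n\big[\chi(K_n/b)g(\Xi_n)v\big]=\frac e{2\pi}\int_{-\pi n}^{\pi n}e^{-it}H_n(t)v\,\rd t .
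\end{equation}

We next show that, for large $n$,
\begin{equation}\label{eq:resQ}
\|(I-Q_{n,t})^{-1}\|\le Cb\,(1+|t|)^{-\alpha/2},\qquad |t|\le\pi n .
\end{equation}
For $1\le|t|\le\pi n$, Potter's bounds \cite[Theorem 1.5.6]{BGT} give $b\,\Phi(|t|/n)\ge|t|^{\alpha/2}/C$. Moreover,
\[
\|Q_{n,t}-R_{e^{it\varphi/n}}\|\le M\int_Y(1-e_{n,0})\,\rd\mu\le C/b .
\]
So \eqref{eq:resQ} follows from \eqref{eq:resbound} and a Neumann series when $|t|\ge t_0$, for a large constant $t_0$. For $|t|\le t_0$ it follows from \eqref{eq:pert}, because $\int_Y|1-e_{n,t}|\,\rd\mu=O(1/b)$ and $\operatorname{Re}\int_Y(1-e_{n,t})\,\rd\mu\ge1/b$.

Let $\chi_k=\chi(k/b)$, with $\chi_k=0$ for $k<0$, and let $\partial\chi_k=\chi_k-\chi_{k-1}$. Summing by parts $r\ge1$ times, we obtain
\begin{equation}\label{eq:parts}
H_n(t)=b^{-1}(I-Q_{n,t})^{-r}\sum_k(\partial^r\chi_k)\,Q_{n,t}^k,\qquad \sum_k|\partial^r\chi_k|\le C_rb^{1-r}.
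\end{equation}
Thus $\|H_n(t)\|\le C_r(1+|t|)^{-r\alpha/2}$, which is integrable if $r>2/\alpha$.

\emph{Step 3: the limit.} Replacing $\varphi^{(j)}$ by $\varphi1_{Y_j}$ changes $e_{n,t}$ by $O(1/n)=o(1/b)$. Hence \eqref{eq:J} and \eqref{eq:pert} show that, for fixed $t$,
\[
b(1-\lambda_{e_{n,t}})\to\Psi(t):=\sum_j\beta_jJ\Big(1-\exp\Big(-(1-it+\theta_j)x-\sum_q\theta'_qx^q\Big)\Big),
\]
and $\operatorname{Re}\Psi(t)\ge1$. By \eqref{eq:parts} with $r=1$ and \eqref{eq:pert},
\[
H_n(t)\to\frac{P}{\Psi(t)}\int_0^\infty\chi'(l)e^{-l\Psi(t)}\,\rd l=P\int_0^\infty\chi(l)e^{-l\Psi(t)}\,\rd l .
\]
By the exponential formula for the jumps of a subordinator and by scaling, $e^{-l\Psi(t)}$ is the expectation of
\[
\exp\Big(-(1-it)l^{1/\alpha}\eta(1)-l^{1/\alpha}\sum_j\theta_j\xi_j(1)-\sum_q\theta'_ql^{q/\alpha}\sum_i\Delta_i^q\Big).
\]
We substitute $x=l^{1/\alpha}\eta(1)$ and use Definition \ref{D:limit}. This gives
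\[
\int_0^\infty\chi(l)e^{-l\Psi(t)}\,\rd l=\int_0^\infty e^{itx}e^{-x}m(x)\,\rd x,
\]
where
\[
m(x)=\frac{x^{\alpha-1}}{\Gamma(\alpha)}\,\bE\Big[\chi(x^\alpha W)\exp\Big(-x\sum_j\theta_jU_j-\sum_q\theta'_qx^q\sigma_q(\Lambda)\Big)\Big].
\]
The function $m$ is continuous on $(0,\infty)$. By dominated convergence and Fourier inversion, \eqref{eq:fourier} tends to $m(1)Pv$. This is the assertion for $g$ as in \eqref{eq:test}.

\emph{Step 4: general $g$.} Multiply the functions \eqref{eq:test} by smooth functions of $l$ which are constant near $0$ and near $\infty$. The assertion holds for these products, and their linear span is dense in $C(\cE)$ by the Stone--Weierstrass theorem. Since $T_n$ is positive, an approximation error $\varepsilon$ contributes at most $C\varepsilon(n/b)\|T_n[\tilde\chi(K_n/b)]\|_\infty$, where $\tilde\chi\ge|\chi|$ is a cutoff. This is $O(\varepsilon)$ by the case already proved.
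\end{proof}

\begin{Cor}\label{C:direct}
Let $d\ge1$, $\alpha\in(0,1]$ and $\beta\in\bS$. Then \cR, \cBa{} and \cM{} imply statement \textup{(d)} of Theorem \ref{T:equiv}.
\end{Cor}

\begin{proof}
By \cM{} and Proposition \ref{P:LLT}, $\rho_n\bE_n[1-\chi_\delta(K_n/b_n)]\to\bE[1-\chi_\delta(W)]$, which is small with $\delta$. Since $|v|\le Cv_0$, this controls the $L^1$ norm of the part of $T_n[g(\Xi_n)v]$ which is not covered by Proposition \ref{P:LLT}.
\end{proof}

\subsection{Orbits with few returns}

The following inequality is the source of mixing in our converse theorems. It does not require regular variation.

\begin{Lem}\label{L:few}
There is $C$ such that, for all $\delta>0$ and all $n\ge2$ with $u_n>0$,
\[
nu_n\,\bE_n\big[(1-\sigma_2(\Lambda_n))1_{\{K_n\le\delta b_n\}}\big]\le C\delta\max_{1\le m<n}mu_m .
\]
\end{Lem}

\begin{proof}
On $Y\cap f^{-n}(Y)$ we have
\[
n^2(1-\sigma_2(\Lambda_n))=2\sum_{k<K_n}(\varphi\circ F^k)(n-\varphi_{k+1}).
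\]
On $\{K_n\le\delta b_n\}$ at most $\delta b_n$ values of $k$ occur. Fix one of them, and let $D\in\cP_k$ and $D'\in\cP$. On $D\cap F^{-k}(D')$ the number $m=n-\varphi_{k+1}$ is constant, and only $1\le m<n$ contributes. For such $m$,
\[
\nu[D\cap F^{-k}(D')\cap f^{-n}(Y)]=\int_{Y\cap f^{-m}(Y)}R_{D'}R_Dv_0\,\rd\mu\le C\mu[D']\,\|R_D\|\,u_m,
\]
because $\inf v_0>0$. We multiply by $m\varphi|_{D'}$ and sum over $D$, $D'$ and $k$. Assumption \ref{A:op}\,(1) and the bound
\begin{equation}\label{eq:trunc}
\int_{Y\cap\{\varphi\le n\}}\varphi\,\rd\mu\le Cn\Phi(1/n)=Cn/b_n
\end{equation}
show that the total is at most $C\delta n\max_{m<n}mu_m$. Dividing by $n$ gives the result.
\end{proof}

The next statement is due to Melbourne and Terhesiu \cite{MT} when $\mu[Y\cap\{\varphi>n\}]$ is regularly varying; for independent excursions see \cite{GL,Eri,Uch}. We include a proof because (R$_1$) is weaker than regular variation of the tail.

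\begin{Lem}\label{L:half}
If $\alpha\in(1/2,1]$, then \cR{} implies \cM.
\end{Lem}

\begin{proof}
We may take $d=1$, so that \cBa{} holds with $\beta_1=1$. Put $t_m=\|T_m[1]\|_\infty$. Proposition \ref{P:LLT} gives $t_m\le Cb_m/m+\sum_{k\le b_m}\|R^k1_{\{\varphi_k=m\}}\|_\infty$. Hence $\sum_{a\le m}t_a\le Cb_m$ by Assumption \ref{A:op}\,(1).

Fix $\delta$, let $n$ be so large that $\delta b_n\ge1$, and put
\[
\tilde t_a=\Big\|\sum_{k\le\delta b_n}R^k1_{\{\varphi_k=a\}}\Big\|_\infty,\qquad M_n=\max_{1\le a<n}at_a/b_a .
\]
Then $\tilde t_a\le t_a$ and $\sum_a\tilde t_a\le C\delta b_n$. Write $n$ as the sum of the excursion lengths and cut the orbit at the marked excursion. By positivity and \eqref{eq:trunc},
\[
n\tilde t_n\le C\sum_{l\le n}l\,\mu[Y\cap\{\varphi=l\}]\,(\tilde t*\tilde t)_{n-l}\le C\frac n{b_n}\max_{0\le m<n}(\tilde t*\tilde t)_m .
\]
Choose $\varepsilon\in(0,1)$ with $\alpha(2-\varepsilon)>1$. For $1\le m<n$, one of the two indices in the convolution is at least $m/2$, so
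\[
(\tilde t*\tilde t)_m\le CM_n\frac{b_m}m\min(b_m,\delta b_n)\le CM_n(\delta b_n)^\varepsilon\frac{b_m^{2-\varepsilon}}m\le CM_n\delta^\varepsilon\frac{b_n^2}n .
\]
Since $n/b_n^2\to0$, we get $n\tilde t_n/b_n\le C\delta^\varepsilon M_n+o(1)$, with $C$ independent of $\delta$. For small $\delta$, Proposition \ref{P:LLT} now gives $nt_n/b_n\le2/\Gamma(\alpha)+M_n/2$ for large $n$. So $M_n$ is bounded, and $\limsup_nn\tilde t_n/b_n\le C\delta^\varepsilon$ for every $\delta$. Proposition \ref{P:LLT} with $\delta\to0$ yields \cM.
\end{proof}

\section{Proofs of Theorems \ref{T:class} and \ref{T:equiv}}\label{sec:proof1}

\begin{Lem}\label{L:mean}
If $\bE_n[S_p]/n\to\beta_p$, then $m_p(s)/\Phi'(s)\to\beta_p$ as $s\to0+$. In particular, $\bE_n[V_{n,j}]\to\beta_j$ implies $\Phi_j(s)/\Phi(s)\to\beta_j$. If this holds for all $j$, then $\beta\in\bS$.
\end{Lem}

\begin{proof}
Since $|G'(s)|\to\infty$, the hypothesis gives $\sum_ne^{-sn}u_n\bE_n[S_p]=(\beta_p+o(1))|G'(s)|$. The first assertion follows from Lemma \ref{L:gf}. For $p=\varphi^{(j)}$ we have $S_p=S_{A_j}(n)$ and $|m_p-\Phi_j'|\le1$. As $\Phi'(0+)=\infty$, it follows that $\Phi_j'/\Phi'\to\beta_j$, and we integrate from $0$. Finally, $0\le\Phi-\sum_j\Phi_j\le s=o(\Phi)$.
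\end{proof}

\begin{Prop}\label{P:key}
Let $\kappa\ge0$, and suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $\bE_n[V_{n,1}]\to\beta_1\in(0,1)$ and $\bE_n[V_{n,1}(1-V_{n,1})]\to2\kappa\beta_1(1-\beta_1)$.
\item[(ii)] $\bE_n[1-\sigma_2(\Lambda_n)]\to2\kappa$.
\end{enumerate}
Then $\kappa=\alpha/(1+\alpha)$ for some $\alpha\in[0,1]$, and \cR{} holds. If $\alpha>0$, then \cM{} holds.
\end{Prop}

\begin{proof}
In case (i) take $p=\varphi^{(1)}$ and $q=\varphi-p$. Then $S_p=nV_{n,1}$, $S_q=n-S_p$ and $pq=p$. Hence
\begin{equation}\label{eq:Z}
n^2V_{n,1}(1-V_{n,1})=Z_{p,q}+S_p\le n^2(1-\sigma_2(\Lambda_n))+n .
\end{equation}
In case (ii) take $p=q=\varphi$, so that $Z_{p,q}=n^2(1-\sigma_2(\Lambda_n))$. In both cases $\bE_n[S_p]/n$ and $\bE_n[S_q]/n$ have positive limits $\beta_p$ and $\beta_q$, and $\bE_n[Z_{p,q}]/n^2\to2\kappa\beta_p\beta_q$.

\emph{Regular variation.} Since $G''(s)\to\infty$, Lemmas \ref{L:gf} and \ref{L:mean} give
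\[
(2\kappa\beta_p\beta_q+o(1))\,G''=(2+o(1))\frac{m_pm_q}{\Phi^3}=(2\beta_p\beta_q+o(1))\frac{(G')^2}{G}.
\]
Thus $(G')^2/(GG'')\to\kappa$ as $s\to0+$. Put $y=G/|G'|$. Then
\[
y'=\frac{GG''}{(G')^2}-1\to\frac1\kappa-1\in[0,\infty],
\]
and $y'\ge0$ by the Cauchy--Schwarz inequality. We have $y(0+)=0$, for otherwise $\log G$ would have a bounded derivative near $0$, whereas $G(0+)=\infty$. It follows that $y(s)/s\to1/\kappa-1$.

By Lemma \ref{L:gf}, $s/y(s)\sim s\Phi'(s)/\Phi(s)$, and the latter is at most $1$ by concavity. Therefore $s\Phi'(s)/\Phi(s)$ tends to $\alpha:=\kappa/(1-\kappa)\in[0,1]$. So $\Phi$ is regularly varying with index $\alpha$.

\emph{Mixing.} Let $\alpha>0$. In case (i) we merge $A_2,\dots,A_d$ into one set, and in case (ii) we merge all the $A_j$. Then \cBa{} holds by Lemma \ref{L:mean}. Let $g(\Xi_n)$ denote $V_{n,1}(1-V_{n,1})$ in case (i) and $1-\sigma_2(\Lambda_n)$ in case (ii). Then $g\in C(\cE)$, $0\le g\le1$, and $\bE_n[g(\Xi_n)]$ tends to a number $\bar g>0$. By Proposition \ref{P:LLT}, $u_n>0$ for large $n$, and
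\begin{equation}\label{eq:boot}
\rho_n\,\bE_n[g(\Xi_n)]=\bE[\chi_\delta(W)g(U,W,\Lambda)]+o(1)+r_{n,\delta},
\end{equation}
where $0\le r_{n,\delta}\le\rho_n\bE_n[g(\Xi_n)1_{\{K_n\le\delta b_n\}}]$. Lemma \ref{L:few}, \eqref{eq:Z} and the monotonicity of $b_n$ show that
\[
r_{n,\delta}\le C\delta\max_{m<n}\rho_m+\frac{\rho_n}n,
\]
with $C$ independent of $\delta$. Taking $C\delta\le\bar g/4$, we obtain from \eqref{eq:boot}
\[
\rho_n\le\frac4{\bar g}+\frac12\max_{m<n}\rho_m\quad\text{for all large }n .
\]
Hence $(\rho_n)$ is bounded, and $\limsup_nr_{n,\delta}=O(\delta)$. Letting $\delta\to0$ in \eqref{eq:boot}, we see that $\rho_n$ converges to $\rho:=\bE[g(U,W,\Lambda)]/\bar g$. Summation gives $\sum_{m\le n}u_m=(\rho+o(1))\,b_n/\Gamma(1+\alpha)$. On the other hand, $G\sim1/\Phi$ and Karamata's theorem give $\sum_{m\le n}u_m\sim b_n/\Gamma(1+\alpha)$. So $\rho=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:class}]
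(1) Let $V$ be the limit and $\beta=\bE[V]$. Lemma \ref{L:mean} shows that $\beta\in\bS$ and $\Phi_j/\Phi\to\beta_j$. Since $\sum_jV_j\le1$, it follows that $V\in\bS$ almost surely. By hypothesis, $0<\beta_j<1$ for some $j$. Proposition \ref{P:key}\,(i) applies to each such $j$. It always gives the same $\alpha$, namely the index of $\Phi$. Thus \cR{} and \cBa{} hold.

If $\alpha=0$, then $\bE[V_j(1-V_j)]=0$ for all $j$. So $V$ is carried by the vertices and has the law of $U$. If $\alpha>0$, then \cM{} holds, and Corollary \ref{C:direct} identifies the limit.

(2) Since $\sigma_2$ is bounded and continuous, Proposition \ref{P:key}\,(ii) applies. If $\alpha=0$, then $\sigma_2=1$ almost surely in the limit, so the limit is $(1,0,0,\dots)$. If $\alpha>0$, we use Corollary \ref{C:direct} with $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:equiv}]
Statement (a) gives condition (i) of Proposition \ref{P:key} with $\kappa=\alpha/(1+\alpha)$. Together with Lemma \ref{L:mean}, this proves (c). Corollary \ref{C:direct} shows that (c) implies (d). Taking $v=v_0$ in (d) and integrating over $Y$, we get (b). By \eqref{eq:moments}, (b) implies (a). The last assertion is Lemma \ref{L:half}.
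\end{proof}

\section{Proof of Theorem \ref{T:DK}}\label{sec:proof2}

No moments are available here, since only convergence in law is assumed. We use instead that the number of returns at a suitably randomized time is always asymptotically exponential. Let $W'$ be the limit of $K_n/c_n$.

\emph{Step 1: randomizing the time.} Let $N=N_s$ take the value $n\ge1$ with probability $u_ne^{-sn}/G(s)$. Given $N=n$, choose the initial point according to $\nu_n$. For $t\ge0$ and $g=e^{-s\varphi-t\Phi(s)}$, formula \eqref{eq:res} gives
\[
\bE[e^{-t\Phi(s)K_N}]=\frac1{G(s)}\sum_{k\ge1}PR_g^kv_0\to\frac1{1+t}\quad\text{as }s\to0+.
\]
So $K_N/G(s)$ converges in law to a standard exponential variable.

Since $G(s)\to\infty$, we have $N\to\infty$ in probability. Hence every limit point of the law of $(K_N/c_N,\,c_N/G(s))$ on $[0,\infty)\times[0,\infty]$ is the law of a pair $(W',\Theta)$ of independent variables. As $\bP[W'>0]>0$ and $K_N/G(s)$ is tight, $\Theta$ is finite. Thus $W'\Theta$ is standard exponential. In particular both factors are positive, and
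\begin{equation}\label{eq:factor}
\bE[(W')^z]\,\bE[\Theta^z]=\Gamma(1+z),\qquad z\in i\bR .
\end{equation}
The right side has no zeros, so \eqref{eq:factor} determines the law of $\Theta$. Therefore $c_N/G(s)$ converges in law to $\Theta$.

\emph{Step 2: the normalization.} For $z,y>0$ put
\[
a_n=\sum_{m=1}^nu_m,\qquad n(z)=\min\{n:a_n\ge z\},\qquad x_s(y)=s\,n(yG(s)).
\]
The set $\{z:n(z)=n\}$ has length $u_n$. So $e^{-x_s(y)}$ is a nonincreasing probability density on $(0,\infty)$. If $\zeta_s$ has this density, then $n(\zeta_sG(s))$ has the law of $N$.

Since $G\sim1/\Phi$ and $\Phi$ is concave, $\liminf_{s\to0}G(\theta s)/G(s)\ge1/\theta$ for $\theta\ge1$. Together with $G(s)\le a_{\lfloor4/s\rfloor}+e^{-2}G(s/2)$, this gives $a_{\lfloor4/s\rfloor}\ge\frac23G(s)$ for small $s$. Fix $y\in(0,1/2]$ and replace $s$ by $s/(2y)$. We get $a_{\lfloor8y/s\rfloor}\ge yG(s)$, that is, $x_s(y)\le8y$, for small $s$. Consequently
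\begin{equation}\label{eq:zeta}
ye^{-8y}\le\bP[\zeta_s\le y]\le y\quad\text{for small }s .
\end{equation}

The function $\gamma_s(y)=c_{n(yG(s))}/G(s)$ is nondecreasing, and $\gamma_s(\zeta_s)$ converges in law to $\Theta$. Let $\tau_-$ and $\tau_+$ be the lower and upper limits of $c_{n(z)}/z$ as $z\to\infty$. Since $G$ is continuous and $G(0+)=\infty$, the lower and upper limits of $\gamma_s(y)$ are $\tau_-y$ and $\tau_+y$. So \eqref{eq:zeta} and the portmanteau theorem show, for $0<y\le1/2$, that
\[
\bP[\Theta\le z]\ge ye^{-8y}\quad\text{if }z>\tau_-y,\qquad \bP[\Theta<z]\le y\quad\text{if }z<\tau_+y .
\]
As $0<\Theta<\infty$, we have $\tau_->0$ and $\tau_+<\infty$. Suppose that $\theta\tau_-<\tau_+$ for some $\theta>1$. Apply the first inequality at $\theta y$ and the second at $y$. This yields $\theta ye^{-8\theta y}\le y$, which is false for small $y$. Hence $\tau_-=\tau_+=:\tau$.

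If $u_n>0$ then $n(a_n)=n$, so $c_n\sim\tau a_n$. Moreover $\gamma_s(y)/y\to\tau$ uniformly for $y$ bounded away from $0$. In view of \eqref{eq:zeta}, $\zeta_s$ converges in law to $\Theta/\tau$.

\emph{Step 3: regular variation.} The distribution functions of the $\zeta_s$ are concave with slope at most $1$. So $\Theta/\tau$ has a nonincreasing density $e^{-x(y)}$, where $0\le x(y)\le\infty$, and $x_s(y)\to x(y)$ outside a countable set.

Suppose first that $0<x(y)<\infty$ on some interval. Then $n(\lambda z)/n(z)$ has a positive finite limit as $z\to\infty$, for a set of $\lambda$ of positive measure. By \cite[Theorem 1.4.1]{BGT}, $n(\cdot)$ is regularly varying. Hence $x(y)$ is a multiple of a power of $y$. The power is positive because $e^{-x}$ is integrable, and we call it $1/\alpha$. Then $a_n$ is regularly varying with index $\alpha$. By Karamata's theorem so is $\Phi$, and $\alpha\le1$ by concavity. Normalization of the density gives $x(y)=(\Gamma(1+\alpha)y)^{1/\alpha}$.

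In the remaining case $e^{-x}=1_{(0,1)}$ almost everywhere. Then $x_s(y)\to0$ for $y<1$ and $x_s(y)\to\infty$ for $y>1$. This means that $a_{\lfloor t/s\rfloor}\sim G(s)$ for every $t>0$. So $\Phi$ is slowly varying, and we put $\alpha=0$.

\emph{Step 4: the limit law.} In both cases \cR{} holds, $a_n\sim b_n/\Gamma(1+\alpha)$, and
\[
\bE[\Theta^z]=\tau^z\int_0^\infty y^ze^{-x(y)}\,\rd y=\frac{\tau^z\,\Gamma(1+\alpha+\alpha z)}{(1+z)\,\Gamma(1+\alpha)^{1+z}} .
\]
Thus $c_n/b_n\to\tau/\Gamma(1+\alpha)$, and $K_n/b_n$ converges in law to $\tau W'/\Gamma(1+\alpha)$. By \eqref{eq:factor} and \eqref{eq:mellin}, this variable has the law of $W$.

Finally let $\alpha>0$, and choose $\delta$ with $\bE[\chi_\delta(W)]>0$. Proposition \ref{P:LLT} with $d=1$ gives $\rho_n\bE_n[\chi_\delta(K_n/b_n)]\to\bE[\chi_\delta(W)]$, and $u_n>0$ for large $n$. We have just shown that $\bE_n[\chi_\delta(K_n/b_n)]$ has the same limit. Hence $\rho_n\to1$. \qed

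\section{Applications to intermittent maps and Markov chains}\label{sec:appl}

\subsection{Intermittent interval maps}

\begin{Asmp}[Thaler maps with two branches]\label{A:map}
There is $c\in(0,1)$ such that the restrictions of $f$ to $(0,c)$ and $(c,1)$ extend to increasing $C^2$ bijections of $[0,c]$ and $[c,1]$ onto $[0,1]$. We have $f'(0)=f'(1)=1$, and $f'>1$ at all other points of these closed intervals. The derivative $f'$ is increasing near $0$ and decreasing near $1$.
\end{Asmp}

This is \cite[Assumption 8.1]{AS} for $d=2$, without its condition (4) on the order of tangency. Such a map is conservative and ergodic, and preserves an infinite measure $\mu$ whose density $h$ is positive and continuous on $(0,1)$ \cite{Tha80,Tha83}. Let $\gamma\in(0,c)$ have period two. As in \cite{Tha02}, take
\[
A_1=[0,\gamma),\qquad Y=[\gamma,f(\gamma)],\qquad A_2=(f(\gamma),1],
\]
and normalize $\mu$ so that $\mu[Y]=1$. Then Assumption \ref{A:sep} holds.

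The map $F$ sends each element of $\cP$ onto $Y$. It is uniformly expanding, and Thaler's distortion estimate \cite{Tha80} shows that $F''/(F')^2$ is bounded. So $F$ is a mixing Gibbs--Markov map with full branches, and $1/h$ is Lipschitz on $Y$. If $z^\varphi$ is a coboundary, the transfer function is constant by \cite[Corollary 3.2]{AD}. Then $z=1$, because $\varphi$ takes the values $2$ and $3$. Thus Assumption \ref{A:op} holds, and we may take for $\nu$ the normalized Lebesgue measure on $Y$. Put
\[
\psi_1(x)=f(x)-x,\qquad \psi_2(x)=1-x-f(1-x).
\]

\begin{Thm}\label{T:map}
Under Assumption \ref{A:map} the following are equivalent.
\begin{enumerate}
\item[(a)] Under $\nu_n$, the ratio $S_{A_1}(n)/n$ converges to a law which is neither a point mass nor carried by $\{0,1\}$.
\item[(b)] Its mean tends to some $\beta_1\in(0,1)$, and its variance tends to a point of the open interval $(0,\beta_1(1-\beta_1))$.
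\item[(c)] For some $\alpha\in(0,1)$, the function $\psi_1$ is regularly varying at $0$ with index $1+1/\alpha$, and $\psi_2(x)/\psi_1(x)\to r\in(0,\infty)$ as $x\to0$.
\end{enumerate}
The limit is then the law of $U_1$ with parameter $(\alpha,\beta)$, where $\beta_1/\beta_2=r^\alpha f'(c-)/f'(c+)$.
\end{Thm}

\begin{proof}
Clearly (a) implies (b). That (c) implies (a) is the theorem of Aaronson and Sera \cite[Corollary 8.3]{AS}. It states that, under (c), $V_n$ converges to $U$ with index $\alpha$ and some $\beta\in(0,1)^2$, for every Riemann integrable initial density.

Assume (b). By Proposition \ref{P:key} and Lemma \ref{L:mean}, \cR{} and \cBa{} hold with $\alpha\in(0,1)$ and $\beta_2=1-\beta_1$. Let $g_1$ and $g_2$ be the inverse branches of $f$. Put $x_1(n)=g_1^n(\gamma)$ and $x_2(n)=1-g_2^n(f(\gamma))$. Then $x_j(n+1)\sim x_j(n)$. The set $Y_1\cap\{\varphi>n\}$ is the image of $[0,x_1(n-1))$ under $g_2$, and symmetrically for $Y_2$. Hence
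\[
\mu[Y_1\cap\{\varphi>n\}]\sim\frac{h(c)}{f'(c+)}\,x_1(n),\qquad \mu[Y_2\cap\{\varphi>n\}]\sim\frac{h(c)}{f'(c-)}\,x_2(n).
\]
By \eqref{eq:tail}, each $x_j$ is regularly varying with index $-\alpha$. Moreover $x_1(n)/x_2(n)\to r^\alpha$, where we define $r$ by the formula in the statement.

The function $\psi_j$ is increasing near $0$. So the differences $x_j(n)-x_j(n+1)=\psi_j(x_j(n+1))$ decrease, and the monotone density theorem gives $\psi_j(x_j(n))\sim\alpha x_j(n)/n$. Put $n_j(y)=\min\{n:x_j(n)\le y\}$. This function is regularly varying at $0$ with index $-1/\alpha$, and $n_1(y)/n_2(y)\to r$. By monotonicity, $\psi_j(y)\sim\alpha y/n_j(y)$ as $y\to0$. This proves (c) and identifies the parameters.
\end{proof}

Example \ref{Ex:map} is the case $\alpha=\beta_1=1/2$.

\subsection{Markov chains}\label{sub:chain}

Consider an irreducible, aperiodic, null recurrent Markov chain, and a state $o$ which separates the other states into $d$ classes. Let $f$ be the shift on path space, equipped with the stationary measure, and let $Y=\{X_0=o\}$. The strong Markov property gives $R^k1_D=\mu[D]$ for $D\in\cP_k$. So Assumption \ref{A:op} holds with $\cB=\bC$, and $u_n=\bP[X_n=o\,|\,X_0=o]$. Example \ref{Ex:chain} now follows from Theorem \ref{T:equiv} and \eqref{eq:tail}.

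Here every condition can be expressed through the law of one excursion. Indeed, under \cR{} with $0<\alpha\le1/2$, Caravenna and Doney \cite[Theorem 1.4]{CD} proved that \cM{} is equivalent to
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac n{b_n}\sum_{1\le m\le\delta n}r_{n-m}\frac{b_m^2}m=0,\qquad r_n:=\mu[Y\cap\{\varphi=n\}].
\]
In the two examples below, we prescribe $(r_n)$ and let each excursion of length at least two choose its class independently with law $\beta$. A renewal chain with $d$ arms realizes this.

\begin{Ex}[all the limits occur]
Let $r_n$ be regularly varying with index $-1-\alpha$, and let $\sum_nnr_n=\infty$. For $\alpha\in(0,1]$, condition \cM{} holds by \cite{Don} or Lemma \ref{L:half}. So $\Xi_n$ converges to $(U,W,\Lambda)$.

For $\alpha=0$ we have $u_n\sim r_nb_n^2$, by a theorem of Nagaev (see \cite{AB}). For $\varepsilon<1/2$, the paths with an excursion longer than $(1-\varepsilon)n$ have mass
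\[
\sum_{m<\varepsilon n}r_{n-m}(u*u)_m\ge(1-o(1))\,r_nb_n^2 .
\]
So one excursion fills almost all of the time, and $V_n$ and $\Lambda_n$ converge to the laws of index $0$. Inserting the weight $e^{-tK_n/b_n}$ in the same sum, and using \eqref{eq:res} with Karamata's theorem, we get $\bE_n[e^{-tK_n/b_n}]\to(1+t)^{-2}=\bE[e^{-tW}]$.
\end{Ex}

\begin{Ex}[the arcsine law without the uniform law]
This is a spike construction of the kind used in \cite{GL,CD}. Take $\beta=(1/2,1/2)$. Choose $(r_n)$ with $\sum_{m>n}r_m\sim n^{-1/2}\log n$, and with $r_n\ge n^{-1/2}$ for $n=2^{2^i}$ and all large $i$. Without conditioning, the arcsine law holds by \cite{Lam}. Since $u_n\ge r_n$, the sequence $nu_n/b_n$ is unbounded, and (M$_{1/2}$) fails. By Theorem \ref{T:class}, neither $V_n$ nor $\Lambda_n$ has a limit law under $\nu_n$.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{Aa81} J.~Aaronson, The asymptotic distributional behaviour of transformations preserving infinite measures, \emph{J. Analyse Math.} 39 (1981), 203--234.

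\bibitem{AD} J.~Aaronson and M.~Denker, Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps, \emph{Stoch. Dyn.} 1 (2001), 193--237.

\bibitem{AS1} J.~Aaronson and T.~Sera, Tied-down occupation times of infinite ergodic transformations, arXiv:1910.09846.

\bibitem{AS} J.~Aaronson and T.~Sera, Generalized uniform laws for tied-down occupation times of infinite ergodic transformations, arXiv:2308.09406.

\bibitem{AB} K.~S.~Alexander and Q.~Berger, Local limit theorems and renewal theory with no moments, \emph{Electron. J. Probab.} 21 (2016).

\bibitem{BPY} M.~Barlow, J.~Pitman and M.~Yor, Une extension multidimensionnelle de la loi de l'arc sinus, \emph{S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372 (1989), 294--314.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \emph{Regular variation}, Cambridge University Press, 1987.

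\bibitem{CD} F.~Caravenna and R.~Doney, Local large deviations and the strong renewal theorem, \emph{Electron. J. Probab.} 24 (2019).

\bibitem{DK} D.~A.~Darling and M.~Kac, On occupation times for Markoff processes, \emph{Trans. Amer. Math. Soc.} 84 (1957), 444--458.

\bibitem{Don} R.~A.~Doney, One-sided local large deviation and renewal theorems in the case of infinite mean, \emph{Probab. Theory Related Fields} 107 (1997), 451--465.

\bibitem{Dyn} E.~B.~Dynkin, Some limit theorems for sums of independent random variables with infinite mathematical expectations, \emph{Select. Transl. Math. Statist. Probab.} 1 (1961), 171--189.

\bibitem{Eri} K.~B.~Erickson, Strong renewal theorems with infinite mean, \emph{Trans. Amer. Math. Soc.} 151 (1970), 263--291.

\bibitem{GL} A.~Garsia and J.~Lamperti, A discrete renewal theorem with infinite mean, \emph{Comment. Math. Helv.} 37 (1962/63), 221--234.

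\bibitem{Gou} S.~Gou\"ezel, Correlation asymptotics from large deviations in dynamical systems with infinite measure, \emph{Colloq. Math.} 125 (2011), 193--212.

\bibitem{Kat} T.~Kato, \emph{Perturbation theory for linear operators}, second edition, Springer, 1976.

\bibitem{Lam} J.~Lamperti, An occupation time theorem for a class of stochastic processes, \emph{Trans. Amer. Math. Soc.} 88 (1958), 380--387.

\bibitem{Lev} P.~L\'evy, Sur certains processus stochastiques homog\`enes, \emph{Compositio Math.} 7 (1939), 283--339.

\bibitem{MT} I.~Melbourne and D.~Terhesiu, Operator renewal theory and mixing rates for dynamical systems with infinite measure, \emph{Invent. Math.} 189 (2012), 61--110.

\bibitem{PY} J.~Pitman and M.~Yor, The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator, \emph{Ann. Probab.} 25 (1997), 855--900.

\bibitem{SY} T.~Sera and K.~Yano, Multiray generalization of the arcsine laws for occupation times of infinite ergodic transformations, \emph{Trans. Amer. Math. Soc.} 372 (2019), 3191--3209.

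\bibitem{Tha80} M.~Thaler, Estimates of the invariant densities of endomorphisms with indifferent fixed points, \emph{Israel J. Math.} 37 (1980), 303--314.

\bibitem{Tha83} M.~Thaler, Transformations on $[0,1]$ with infinite invariant measures, \emph{Israel J. Math.} 46 (1983), 67--96.

\bibitem{Tha02} M.~Thaler, A limit theorem for sojourns near indifferent fixed points of one-dimensional maps, \emph{Ergodic Theory Dynam. Systems} 22 (2002), 1289--1312.

\bibitem{TZ} M.~Thaler and R.~Zweim\"uller, Distributional limit theorems in infinite ergodic theory, \emph{Probab. Theory Related Fields} 135 (2006), 15--52.

\bibitem{Uch} K.~Uchiyama, A renewal theorem for relatively stable variables, \emph{Bull. Lond. Math. Soc.} 52 (2020), 1174--1190.

\bibitem{Wat} S.~Watanabe, Generalized arc-sine laws for one-dimensional diffusion processes and random walks, \emph{Proc. Sympos. Pure Math.} 57 (1995), 157--172.

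\bibitem{Wen} J.~G.~Wendel, Zero-free intervals of semi-stable Markov processes, \emph{Math. Scand.} 14 (1964), 21--34.

\bibitem{Yan} Y.~Yano, On the occupation time on the half line of pinned diffusion processes, \emph{Publ. Res. Inst. Math. Sci.} 42 (2006), 787--802.

\end{thebibliography}

\end{document}
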